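\documentclass[final]{elsart}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\trace}{\operatorname{Trace}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\I}{\mathcal I}
\newcommand{\bproof}{\noindent{\it Proof}.\,\,}
\newcommand{\eproof}{\hfill $\Box$\medskip}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of Asymptotic Stability at Infinity
for Differentiable Planar Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a differentiable vector field $X$, possibly not $C^1$, on the
exterior of a disc of $\R^2$. Assume that the eigenvalues of $DX$ have
negative real part and that the real ones stay away from zero.
Gutierrez, Pires and Rabanal proved that:\newline
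\noindent a) the positive semi--trajectories of $X$ are unique;\newline
\noindent b) $X$ has an index at infinity $\I(X)\in[-\infty,\infty)$ and,
for a suitable constant vector $v$, the point $\infty$ is a repellor of
$X+v$ when $\I(X)<0$ and an attractor when $\I(X)\ge0$.\newline
We give a short, self--contained proof of this theorem. It uses no
injectivity theorem, no half--Reeb components and no count of tangencies.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The solution of the planar Markus--Yamabe problem \cite{Fe,Gl,Gu} shows
that the eigenvalues of the derivative of a vector field can determine
its global behavior. If they are controlled only outside a disc, one can
still ask for the behavior near infinity. Gutierrez and Teixeira
\cite{GT} answered this question for $C^1$ fields on the whole plane, in
terms of the sign of an index. Gutierrez and Sarmiento \cite{GS} treated
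$C^1$ fields defined only outside a disc, and Gutierrez, Pires and
Rabanal \cite{GPR} removed the continuity of the derivative.

Our purpose is to give a simpler proof of the theorem of \cite{GPR}.
Write $D_r=\set{z\in\R^2:|z|<r}$, and let $\spec(X)$ be the set of all
eigenvalues of all the derivatives $D_pX$. The remaining terms are
defined in Section~\ref{sec:diff}.

\medskip\noindent{\bf Theorem A} (Gutierrez--Pires--Rabanal).
{\it Let $\sigma,\epsilon>0$ and let
$X:\R^2\backslash\overline D_\sigma\to\R^2$ be a differentiable vector
field with
$\spec(X)\subset\set{z\in\C:\operatorname{Re}z<0}\backslash(-\epsilon,0)$.
Then:

\noindent a) exactly one positive semi--trajectory of $X$ starts at each
point of $\R^2\backslash\overline D_\sigma$;

\noindent b) the index $\I(X)$ is well defined and lies in
$[-\infty,\infty)$. Moreover, there is $v\in\R^2$ such that $\infty$ is a
repellor of $X+v$ if $\I(X)<0$, and an attractor of $X+v$ if
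$\I(X)\ge0$.}\medskip

The proof in \cite{GPR} starts from the theorem of Gutierrez and Rabanal
\cite{GR} that $X$ is injective near infinity, and goes on to study the
sectors of $X+v$ at infinity. The injectivity theorem is itself long. It
analyzes the half--Reeb components of a foliation, deforms closed curves
to minimize their tangencies, and extends $X$ to an embedding of the
plane. Rabanal \cite{Ra} later removed $\epsilon$ from the hypothesis by
building on both papers. We keep $\epsilon$, and we use no result of
\cite{GPR}, \cite{GR} or \cite{Ra}.

The proof is organized as follows. Section~\ref{sec:diff} derives
Green's formula, and from it a) and the existence of the index.
Section~\ref{sec:v} finds $v$ such that, near infinity, $X+v$ is bounded
away from zero and has positive degree. This is weaker than injectivity,
and follows from a lemma on lifting triangles. Section~\ref{sec:trans}
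shows that $X+v$ cannot cross a wide annulus both inward and outward, and
that a missing crossing produces a transversal circle. In
Section~\ref{sec:end} the sign of $\I(X)$ decides which crossing is
missing.

Several ingredients are borrowed. Lemma~\ref{lem:div} is a special case
of known divergence theorems (see \cite{Pf}), proved by Goursat's
bisection. Forward uniqueness is obtained from Green's formula as in
\cite{FGR}, and for local inversion without continuity of the derivative
see \cite{RR}. Step~1 of Lemma~\ref{lem:tri} is a version, for the
inverse map, of the eigenvalue estimate of \cite{CGL,FGR}; those papers
also vary the direction of projection. The flux estimate along an
orthogonal trajectory in Lemma~\ref{lem:smooth} is Olech's idea
\cite{Ol}. Lemma~\ref{lem:barrier} is a construction in the manner of
Conley \cite{Co}; see \cite{BS} for a general theory. The simplification
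comes from the cyclic order argument of Lemma~\ref{lem:tri}, the bound of
Lemma~\ref{lem:val}, and the reduction of the dynamics to
Lemma~\ref{lem:smooth}, which concerns a smooth field on a compact
annulus.

\section{Differentiable vector fields}\label{sec:diff}

We identify $\R^2$ with $\C$ and put
\[
U=\R^2\backslash\overline D_\sigma,\quad C_r=\partial D_r,\quad
E_r=\set{|z|\ge r},\quad A(r,s)=\set{r\le|z|\le s}.
\]
From now on $X$ is as in Theorem A. Thus $\dv X=\trace DX<0$,
$\det DX>0$, and the real eigenvalues of $DX$ are at most $-\epsilon$.
Adding a constant to $X$ preserves the hypothesis. A \emph{circle} is a
piecewise $C^1$ Jordan curve. A \emph{trajectory} is a maximal solution,
not assumed to be determined by its initial point. The next two
definitions are those of \cite{GPR}; see also \cite[Section 2]{Ra}.

\begin{defn}
The point $\infty$ is an \emph{attractor} (resp. a \emph{repellor}) of a
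continuous field $Y$ on $U$ if every disc $D_r$ is surrounded by a circle
transversal to $Y$ and, for one of these circles, all positive (resp.
negative) semi--trajectories starting outside it tend to $\infty$.
\end{defn}

\begin{defn}
A measurable function is \emph{almost--integrable} if its positive part
or its negative part is integrable. The \emph{index of $X$ at infinity}
is $\I(X)=\int_{\R^2}\dv\widehat X$, where $\widehat X$ is any
differentiable field on $\R^2$ that equals $X$ outside some disc and has
almost--integrable divergence.
\end{defn}

We use two classical facts about continuous planar fields.

\noindent{\it Poincar\'e--Bendixson} \cite[Ch.~VII, \S4]{Ha}. If a
semi--trajectory stays in a compact set $K$ and its limit set contains no
zero of the field, then some circle in $K$ is a periodic trajectory.

\noindent{\it Continuous dependence} \cite[Ch.~II, \S3]{Ha}. If
$Y_j\to Y$ locally uniformly and the solution of $Y$ from $p$ exists and
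is unique on $[0,T]$, then the solutions of $Y_j$ from $p$ exist on
$[0,T]$ for large $j$ and converge to it uniformly.

\begin{lem}\label{lem:div}
Let $V$ be a differentiable field on $\R^2$ with compact support. If
$\dv V$ is almost--integrable, then it is integrable and $\int\dv V=0$.
\end{lem}

\bproof
We claim that $\int h\ge0$ for every integrable $h\ge\dv V$. Otherwise
the Vitali--Carath\'eodory theorem \cite[2.25]{Ru} gives an integrable,
lower semicontinuous $u\ge h$ with $\int u<0$. For a square $Q$ with
outer normal $n$, put $\mu(Q)=\int_{\partial Q}\ip Vn\,ds-\int_Qu$. This
is additive under subdivision and positive for a large square $Q_0$.
Repeated bisection gives nested squares $Q_j$, shrinking to a point $p$,
with $\mu(Q_j)/|Q_j|\ge\mu(Q_0)/|Q_0|>0$. But differentiability of $V$
and semicontinuity of $u$ at $p$ give
$\limsup\mu(Q_j)/|Q_j|\le\dv V(p)-u(p)\le0$. This proves the claim.

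Changing the sign of $V$ if necessary, assume that the positive part of
$\dv V$ is integrable. Taking $h=\max(\dv V,-j)$ and letting
$j\to\infty$, we find that $\dv V$ is integrable and $\int\dv V\ge0$. The
claim for $-V$ gives the opposite inequality.
\eproof

Let $Z$ be a differentiable field on an open set, with $\dv Z$
almost--integrable on compact subsets; for instance $Z=X$. Apply
Lemma~\ref{lem:div} to $\varphi Z$, where $\varphi\ge0$ is a test
function. It shows that $\dv Z$ is locally integrable and that
$\int\varphi\dv Z=-\int\ip{\nabla\varphi}Z$. Hence, if $\kappa_\eta\ge0$
is a standard mollifier supported in $\overline D_\eta$,
\begin{equation}\label{eq:moll}
\dv(Z*\kappa_\eta)=(\dv Z)*\kappa_\eta .
\end{equation}
Letting $\eta\to0$ in Green's formula for $Z*\kappa_\eta$, we obtain
\begin{equation}\label{eq:green}
\int_{\partial P}\ip Zn\,ds=\int_P\dv Z
\end{equation}
for every compact disc or annulus $P$ bounded by circles and contained in
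the domain of $Z$.

\begin{prop}\label{prop:uniq}
Exactly one positive semi--trajectory of $X$ starts at each $p\in U$.
\end{prop}

\bproof
Existence is Peano's theorem, and it suffices to prove local uniqueness.
Suppose $X(p)=0$. There is a positive definite quadratic form $q$ with
$\ip{\nabla q(\xi)}{D_pX\,\xi}=-|\xi|^2$. Then $q(z-p)$ does not increase
along solutions near $p$, so a solution starting at $p$ is constant.

Suppose $X(p)\neq0$, and rotate the axes so that $X=(f,g)$ has $f>0$ near
$p$. Solutions from $p$ are graphs of $C^1$ functions $y(x)$. If two of
these differ, we find $x_0<x_1$ with $y_1(x_0)=y_2(x_0)$ and, say,
$y_1<y_2$ on $(x_0,x_1]$. The flux of $X$ out of the region between the
graphs is $\int_{y_1(x_1)}^{y_2(x_1)}f(x_1,y)\,dy>0$, which contradicts
(\ref{eq:green}). So the graph is unique, and $dt=dx/f$ determines its
parametrization.
\eproof

For a circle $C\subset U$, let $\Phi(C)=\int_C\ip Xn\,ds$ be the outward
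flux. It does not change when a constant is added to $X$.

\begin{prop}\label{prop:index}
The index is well defined and
$\I(X)=\lim_{r\to\infty}\Phi(C_r)<\infty$. For all large $R$:

\noindent i) if a circle $C$ surrounds $D_R$, then $\Phi(C)>0$ when
$\I(X)\ge0$, and $\Phi(C)<0$ when $\I(X)<0$;

\noindent ii) no circle in $E_R$ is a periodic trajectory of a field
$X+v$.
\end{prop}

\bproof
An admissible $\widehat X$ is $\chi X$, where $\chi\ge0$ is smooth,
vanishes near $\overline D_\sigma$ and equals $1$ near infinity. For any
admissible $\widehat X$, (\ref{eq:green}) gives
$\int_{D_r}\dv\widehat X=\Phi(C_r)$ for large $r$, so
$\I(X)=\lim\Phi(C_r)$. By (\ref{eq:green}) again, $\Phi$ strictly
decreases when a circle around $\overline D_\sigma$ is replaced by a
disjoint one surrounding it. This gives $\I(X)<\infty$ and i). A circle
in $E_R$ that does not surround $D_R$ has negative flux. Since a periodic
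trajectory has zero flux, ii) follows.
\eproof

\section{The choice of the constant vector}\label{sec:v}

This section proves the following statement, which is all that we shall
need about $X$ as a map.

\begin{prop}\label{prop:v}
There are $v\in\R^2$, $c>0$ and an integer $k\ge1$ such that, for all
large $R$, $|X+v|\ge2c$ on $E_R$ and $X+v$ has degree $k$ along $C_R$.
\end{prop}

Since $\det DX>0$, each solution of $X(z)=w$ is isolated and has local
degree $+1$. So the number of solutions in a compact disc or annulus
$P\subset U$ is the winding number of $X(\partial P)$ about $w$, provided
$w\notin X(\partial P)$. Applied to small discs, this shows that $X$ is a
local homeomorphism.

Call a path in $U$ \emph{straight} if $X$ maps it onto a segment
traversed at constant speed. Its \emph{size} is the length of that
segment. For $p\in U$, let $\Omega_p$ be the set of $w$ such that the
segment $[X(p),w]$ lifts to a straight path starting at $p$, and let
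$G_p(w)$ be the endpoint of the lift. We record three elementary
properties of lifts.

\noindent(L1) $\Omega_p$ is open and $G_p:\Omega_p\to U$ is a continuous
right inverse of $X$. Hence $G_p$ is injective and differentiable,
$\det DG_p>0$, and the real eigenvalues of $DG_p$ have modulus at most
$1/\epsilon$.

\noindent(L2) A lift of a path that cannot be continued to the end of the
path eventually leaves every compact subset of $U$.

\noindent(L3) Given $\sigma<r<R$, there is $\delta>0$ such that a path
starting in $E_R$ stays in $E_r$ whenever its image under $X$ has
diameter at most $\delta$.

\noindent For (L3), use the compactness of $C_R$ to choose $\delta$ so
that, for all $p\in C_R$, $G_p$ maps the closed disc of radius $\delta$
about $X(p)$ into $E_r$. A path that leaves $E_R$ passes through such a
point $p$.

\begin{lem}\label{lem:tri}
For each $R>\sigma$ there is $\delta>0$ with the following property. Let
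$T$ be a closed triangle with a vertex at $X(p)$, whose two sides through
$X(p)$ lie in $\Omega_p$. If $G_p$ maps one of these sides into $E_R$ and
the other has length at most $\delta$, then $T\subset\Omega_p$.
\end{lem}

\bproof
Fix $\sigma<r<r'<R$. By (L3), choose $\delta$ so that straight paths of
size at most $2\delta$ starting in $E_{r'}$ stay in $E_r$. Write $G=G_p$
and assume $X(p)=0$. Suppose that $T\not\subset\Omega_p$; then $T$ is
nondegenerate. Dilate $T$ slightly from $0$ to a triangle $T'$ with
vertices $0,w_1,w_2$, so that $[0,w_1]\cup[0,w_2]\subset\Omega_p$,
$G([0,w_1])\subset E_{r'}$ and $|w_2|\le2\delta$. The compact set
$S=T'\backslash\Omega_p$ has a point off the side $[w_1,w_2]$. Therefore,
for all unit vectors $e$ in a small arc about the outer normal of that
side,
\[
0<h(e):=\min_{w\in S}\ip we<\min\set{\ip{w_1}e,\ip{w_2}e}.
\]
The set $T_e=\set{w\in T':\ip we<h(e)}$ is a triangle with one side
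removed, and it lies in $\Omega_p$. Each of its points is joined within
$T_e$ to $[0,w_1]$ by a segment parallel to $w_2$, of length at most
$2\delta$. Hence $G(T_e)\subset E_r$.

{\it Step 1: $\ip Ge$ is bounded on $T_e$.} For $0<h'<h(e)$ and either
sign, maximize $\pm\ip{G(w)}e-\frac2\epsilon\ip we$ on the compact
triangle $T'\cap\set{\ip we\le h'}$. At a maximum point off
$[0,w_1]\cup[0,w_2]$, the derivative of this function along $ie$ vanishes
and its derivative along $e$ is nonnegative. This means that
$(DG)^{\top}e=\lambda e$ with $|\lambda|\ge2/\epsilon$, contrary to (L1).
So the maximum is attained on $[0,w_1]\cup[0,w_2]$, which gives a bound
independent of $h'$.

{\it Step 2: three curves to infinity.} Choose $a_e\in S$ with
$\ip{a_e}e=h(e)$. Then $[0,a_e)\subset T_e$, so the curve
$\gamma_e(t)=G(ta_e)$, $0\le t<1$, stays in $E_r$. By (L2) it tends to
$\infty$, and by Step~1 its direction $\gamma_e/|\gamma_e|$ tends to $ie$
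or to $-ie$. Pick three vectors $e_1,e_2,e_3$ of the arc, in
counterclockwise order, for which the sign is the same. Write
$a_j,\gamma_j$ for the corresponding points and curves. Since $a_j$ is
the first point of $S$ on its ray, and the curves have different limit
directions, the $a_j$ lie on three different rays. For $j<l$, the
definition of $h$ gives
\[
\det(a_j,a_l)\det(e_j,e_l)
=h(e_j)h(e_l)-\ip{a_j}{e_l}\ip{a_l}{e_j}\le0 .
\]
So the rays through $a_1,a_2,a_3$ are in \emph{clockwise} order.

As $G$ is injective, $\gamma_1,\gamma_2,\gamma_3$ are simple arcs that
meet only at $p$. By the Jordan curve theorem, the cyclic order of their
first intersections with $\set{|z-p|=\rho}$ does not depend on $\rho$.
For small $\rho$ it is clockwise, because $\det D_0G>0$. For large $\rho$
it is the order of $ie_1,ie_2,ie_3$, which is counterclockwise. This
contradiction proves the lemma.
\eproof

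\begin{lem}\label{lem:val}
For each $R>\sigma$ there is $N$ such that $X$ takes every value at most
$N$ times on $E_R$.
\end{lem}

\bproof
Lemma~\ref{lem:tri} allows us to move an endpoint of a straight path:

\noindent$(*)$ {\it if $p$ is joined to $q$ by a straight path in $E_R$,
and to $p'$ by a straight path of size at most $\delta$, then $p'$ is
joined to $q$ by a straight path.}

\noindent Indeed, the image under $G_p$ of the third side of the triangle
is such a path.

Let $P$ be the set of points joined to $C_R$ by a straight path in $E_R$;
it contains $C_R$. Every point has a neighborhood in which any two points
are joined by a straight path of size at most $\delta$. If one point of
this neighborhood is in $P$, then so are all its points in $E_R$: apply
$(*)$ and stop the new path when it first meets $C_R$. Thus $P$ is open
and closed in $E_R$, and $P=E_R$.

Cover $C_R$ by $N$ such neighborhoods, and choose a point $\zeta_j$ in
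each. Applying $(*)$ at the end that lies on $C_R$, we see that each
$z\in E_R$ is joined to some $\zeta_j$ by a straight path. That is,
$z=G_{\zeta_j}(X(z))$, so $X(z)$ and $j$ determine $z$.
\eproof

\begin{lem}\label{lem:out}
For some $r>\sigma$, there is a closed disc that contains $X(C_r)$ but
not $X(E_r)$.
\end{lem}

\bproof
Suppose not, and fix $R>\sigma$. Then $X$ is bounded on $E_R$, and after
adding a constant we may assume $|X|\ge1$ there. For $r\ge R$ we have
$|X|\le m(r):=\max_{C_r}|X|$ on $E_r$. Since $X$ is open, $|X|$ has no
local maximum, so $m(r)$ decreases strictly to a limit $m\ge1$. Put
$O=\set{|w|>m}$. Compact subsets of $O$ have compact preimages in $E_R$.
Choose $z_j\to\infty$ with $X(z_j)\in O$ and $X(z_j)\to a$, where
$|a|=m$.

For a small fixed $\eta>0$, let $T$ be the triangle with vertices
$b=(1+\eta)a$ and $(1\pm i\eta)a$. It contains $a$, and its two sides
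through $b$ lie in $O$. For large $j$ the segment $[X(z_j),b]$ also lies
in $O$, because $\ip{X(z_j)}{b-X(z_j)}>0$. Follow this segment and then
either of the two sides. The resulting path has diameter at most
$3\eta m$. If $\eta$ is small and $j$ is large, (L3) keeps its lift from
$z_j$ in $E_R$. The lift therefore stays in a compact set, and by (L2) it
exists along the whole path.

Let $p_j\in E_R$ be the point of the lift over $b$. By
Lemma~\ref{lem:val} we may pass to a subsequence with $p_j=p$ constant.
For small $\eta$, Lemma~\ref{lem:tri} gives $a\in T\subset\Omega_p$. Then
$z_j=G_p(X(z_j))\to G_p(a)$, a contradiction.
\eproof

\noindent{\it Proof of Proposition~\ref{prop:v}.}\,\,
Take $r$ and a disc $\Delta$ as in Lemma~\ref{lem:out}. By
Lemma~\ref{lem:val}, we can choose $w\notin\Delta$ whose number $k$ of
preimages in $E_r$ is largest among the points outside $\Delta$. Then
$k\ge1$. These preimages have disjoint bounded neighborhoods in $E_r$,
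each mapped onto one disc $\set{|w'-w|<2c}$ disjoint from $\Delta$. By
maximality, no other point of $E_r$ is mapped into this disc. Hence
$|X-w|\ge2c$ on $E_R$ for large $R$. As $X(C_r)$ does not wind about $w$,
the curve $X(C_R)$ winds $k$ times. Take $v=-w$.
\eproof

\section{Transversal circles}\label{sec:trans}

A field \emph{crosses $A(r,s)$ outward} if it has a solution that runs
within $A(r,s)$ from $C_r$ to $C_s$. \emph{Inward} crossings are defined
in the same way.

\begin{lem}\label{lem:smooth}
Let $W$ be a smooth field near $A(r,s)$, with $\dv W\le0$ and
$|W|\ge c>0$. Assume that $W$ has degree $k\ge1$ along $C_r$ and that
\[
F:=\int_{C_r}|W|\,ds<c\,(s-r).
\]
Suppose that an inward crossing $\alpha$ meets $C_r$ only at its endpoint
$a$, and does so transversally. Then $W$ does not cross $A(r,s)$ outward.
\end{lem}

\bproof
{\it Step 1: filling the hole.} Consider the model field
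\[
W_0(z)=-z\bigl(1+(2z/a)^{k-1}\bigr).
\]
Its zeros are a sink at $0$ and $k-1$ sources on $C_{r/2}$, each joined
to $0$ by a radial orbit. A thin sector about $[0,a]$ is positively
invariant, and the orbits in it tend to $0$ with decreasing modulus.

Both $W$ and $W_0$ have degree $k$ along $C_r$, so near $C_r$ we can
write $W=W_0\exp L$ with $L$ smooth and complex valued. As $W(a)$ points
into $D_r$, we can take $|\operatorname{Im}L(a)|<\pi/2$. Redefine $W$ in
$D_r$ as $W_0\exp(\chi(|z|)L)$, where $\chi:\R\to[0,1]$ is smooth, equals
$0$ below $r-h$ and equals $1$ near $r$. For small $h$ this is a smooth
field with the same zeros as $W_0$. In a fixed neighborhood of $a$, its
angle with $-z$ is bounded by a constant less than $\pi/2$, independently
of $h$. So, for small $h$, the continuation of $\alpha$ crosses the layer
$A(r-h,r)$ inside the sector, and then tends to $0$.

Every zero of $W$ is now connected to $C_s$ by nonperiodic orbits and
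zeros. A periodic orbit must enclose a zero, so there is none in $D_s$.

{\it Step 2: excursions are short.} Let $\gamma$ be an orbit arc with
endpoints on $C_r$ and all other points in $\set{r<|z|<s}$. We claim that
$\gamma\subset\overline D_{s'}$, where $s'=r+F/c<s$.

Together with an arc of $C_r$, $\gamma$ bounds a closed topological disc
$P\subset A(r,s)$. One of the fields $\pm iW$ points into $P$ at all
interior points of $\gamma$. Follow its orbit from such a point $q$.
Since $P$ contains no zero, Poincar\'e--Bendixson forces this orbit to
reach $\partial P$, and it can first do so only on $C_r$. We obtain an
arc $\lambda$ that divides $P$ in two. Let $P'$ be the part adjacent to
the portion of $\gamma$ preceding $q$. Along $\lambda$, the field $W$ is
normal to $\lambda$ and points out of $P'$. Thus
\[
0\ge\int_{P'}\dv W\ge\int_\lambda|W|\,ds-F\ge c\,(|q|-r)-F,
\]
which proves the claim.

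{\it Step 3: the basin.} Let $B$ be the set of points of $\overline D_r$
whose positive orbit stays in $D_s$ and tends to $0$. It is nonempty and
open in $\overline D_r$. By Step~2, the positive orbits of points of $B$
stay in $\overline D_{s'}$, and hence so does that of any
$p\in\overline B$. As there is no periodic orbit, the $\omega$--limit set
of $p$ contains a zero. Unless $p$ is itself a source, this zero is the
sink, and $p\in B$. So $B$ is open and closed in the connected set
obtained by removing the sources from $\overline D_r$. In particular
$C_r\subset B$, and no orbit goes from $C_r$ to $C_s$.
\eproof

For the rest of the paper, $Y=X+v$ is the field given by
Proposition~\ref{prop:v}, and $R$ is large enough for
Propositions~\ref{prop:index} and~\ref{prop:v}. Then $Y$ has neither
zeros nor periodic trajectories in $E_R$. By Poincar\'e--Bendixson,
\begin{equation}\label{eq:escape}
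\mbox{no semi--trajectory of $Y$ stays in a compact subset of $E_R$.}
\end{equation}

\begin{lem}\label{lem:oneway}
For each $r>R$ there is $s>r$ such that $Y$ does not cross $A(r,s)$ in
both directions.
\end{lem}

\bproof
Choose $s$ with
\[
c\,(s-r-2)>2\pi(r+1)\bigl(c+\max_{A(r,r+1)}|Y|\bigr),
\]
and suppose that both crossings exist. Let $W=Y*\kappa_\eta$ with $\eta$
small. Near $A(r,s)$ we have $|W-Y|<c$, so $|W|>c$ and $W$ has degree
$k$. Also $\dv W<0$ by (\ref{eq:moll}). By Proposition~\ref{prop:uniq}
for $Y$ and continuous dependence, $W$ has an orbit arc going from $C_s$
into $D_{r+1/2}$, and another going from $C_r$ into $E_{s-1}$. By Sard's
theorem, the first is transversal to $C_\rho$ for some
$\rho\in(r+\frac12,r+1)$. Suitable subarcs of these two arcs contradict
Lemma~\ref{lem:smooth} on $A(\rho,s-1)$.
\eproof

\begin{lem}\label{lem:barrier}
Let $Z=Y$ or $Z=-Y$, and let $R+1<r<s$. If $Z$ does not cross $A(r,s)$
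outward, then $D_{r-1}$ is surrounded by a smooth circle along which $Z$
points strictly inward.
\end{lem}

\bproof
A \emph{$\delta$--solution} is a Lipschitz path $\gamma$ in $E_R$ with
$|\gamma'-Z(\gamma)|\le\delta$ almost everywhere. For some $\delta>0$, no
$\delta$--solution crosses $A(r,s)$ outward. Otherwise, let $\delta\to0$
and apply the Arzel\`a--Ascoli theorem. If the crossing times stay
bounded along a subsequence, the limit is an outward crossing of $Z$. If
not, it is a solution that stays in $A(r,s)$ for all $t\ge0$, contrary to
(\ref{eq:escape}).

Let $K_0$ be the union of $\overline D_r$ and all $\delta$--solutions
starting in $A(R,r)$, and let $K$ be its closure. Then
$K\subset\overline D_s$, and $\delta$--solutions starting in $K_0$ stay
in $K_0$. Choose $\eta<1/3$ so that $|Z(z)-Z(z')|\le\delta/2$ whenever
$z,z'\in A(R,s+1)$ and $|z-z'|\le2\eta$. The smooth function
$u=1_K*\kappa_\eta$ equals $1$ on $D_{r-\eta}$ and $0$ on $E_{s+\eta}$.

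Let $0<u(z)<1$, and let $\zeta=Z(z)+\xi$ with $|\xi|\le\delta/2$. There
is $t_0>0$ such that $t\mapsto z'+t\zeta$, $0\le t\le t_0$, is a
$\delta$--solution whenever $|z'-z|<\eta$. So translation by $t\zeta$
maps $K_0\cap\set{|z'-z|<\eta}$ into $K_0$, and by continuity the same
holds for $K$. Hence $u(z+t\zeta)\ge u(z)$ and
$\ip{\nabla u(z)}\zeta\ge0$. Minimizing over $\xi$, we obtain
\[
\ip{\nabla u(z)}{Z(z)}\ge\tfrac\delta2\,|\nabla u(z)| .
\]
By Sard's theorem, $u$ has a regular value $\theta\in(0,1)$. The
component of $\set{u>\theta}$ containing $D_{r-\eta}$ is bounded. Its
outer boundary is a smooth circle along which $\nabla u$ is a nonzero
inward normal, and this circle has the required property.
\eproof

\section{Asymptotic stability at infinity}\label{sec:end}

\noindent{\it Proof of Theorem A.}\,\,
Propositions~\ref{prop:uniq} and~\ref{prop:index} give a) and the
assertion about the index. Put $Z=Y$ if $\I(X)\ge0$, and $Z=-Y$ if
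$\I(X)<0$. By Proposition~\ref{prop:index}, the outward flux of $Z$ is
positive across every circle surrounding $D_R$. So $Z$ cannot point
inward all along such a circle.

Given $r>R+1$, take $s$ as in Lemma~\ref{lem:oneway}. By the preceding
remark and Lemma~\ref{lem:barrier}, $Z$ crosses $A(r,s)$ outward.
Therefore it does not cross inward; that is, $-Z$ does not cross outward.
Lemma~\ref{lem:barrier}, applied to $-Z$, gives a smooth circle
$\Gamma_r$ surrounding $D_{r-1}$ along which $Z$ points strictly outward.
These are the required transversal circles.

A solution of $Z$ that is outside some $\Gamma_r$ remains outside it at
all later times. Consider any positive semi--trajectory of $Z$ starting
outside $\Gamma_{R+2}$. It stays in $E_R$, so it is unbounded by
(\ref{eq:escape}). It therefore passes outside every $\Gamma_r$ and never
returns, which means that it tends to $\infty$. Hence $\infty$ is an
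attractor of $X+v$ when $\I(X)\ge0$, and a repellor when $\I(X)<0$.
\eproof

\end{document}
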